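\documentclass{article}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[margin=1in]{geometry}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hp}{h_{\parallel}}

\title{\bf How Sensitive Can Neutrino Oscillations Be\\ to Gravitational Waves?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gravitational waves (GWs) change both the path and the energy of a neutrino.
When both effects are included, flavor oscillations respond to the strain at the detector even if the baseline spans many GW wavelengths.
We bound the sensitivity of every analysis of neutrino energies and flavors, for arbitrary mixing and waveform, and give a time-resolved test that reaches the bound up to a constant.
With $N$ events and relative energy resolution $\sigma$, the smallest detectable strain is of order $\sigma/\sqrt N$ rather than $\sigma$.
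For the stochastic background we obtain a limit that is independent of the infrared cutoff.
The proposed observations of galactic pulsars miss the background seen by pulsar timing arrays by about two to three orders of magnitude in strain, even with perfect energy resolution.
\end{abstract}

\section{Introduction}

Pulsar timing arrays have found evidence for a stochastic gravitational wave background (SGWB) at nanohertz frequencies~\cite{NG}.
This has renewed the interest in other probes that use galactic baselines.
Neutrino oscillations are a candidate, because they measure the ratio of distance to energy interferometrically.

The effect of GWs on the oscillation phase has been studied for plane waves~\cite{KM,Sen} and for stochastic fields~\cite{Dv,LMV}.
The most complete assessment of its observability is due to Hellmann, Krieg, P\"as and Tabet~\cite{HKPT}.
They insert the perturbed path length into the flat-spacetime probability, average over the run, and formulate five criteria for an observable damping.
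For coherent signals they find
\begin{equation}
h\gtrsim 4\pi r\,\delta E\approx0.013\qquad(r=0.1,\ \delta E=1\%),\label{eq:old}
\end{equation}
where $\delta E$ is the relative energy resolution and $r$ is a threshold chosen by hand.
They leave open that the SGWB can be reached once the resolution improves by many orders of magnitude, with galactic pulsars as the best sources.

In this work we determine the optimal sensitivity. We first include the gravitational shift of the neutrino energy, which dominates the response when the baseline $L$ exceeds the GW wavelength.
We then prove one inequality that combines statistics, oscillation phase, resolution, source size and wave packet separation, and we show that it can be attained up to a constant.
This lowers the threshold~\eqref{eq:old} by a factor of order $\sqrt N$.
Finally, we show that no improvement in resolution makes the SGWB visible in the proposed pulsar observations.

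Several ingredients are known.
The covariant phase is that of references~\cite{phase}.
The distance that turns out to enter it was computed for light in a plane GW by Harte~\cite{Harte}.
Time-resolved and time-averaged oscillation signals have been compared in searches for ultralight dark matter~\cite{ULDM}, and Fisher information has been used to bound the precision of oscillation parameters~\cite{QFI}.
Our proofs adapt Stam's inequality~\cite{Stam} and standard asymptotic statistics~\cite{vdV}.
To our knowledge, the consequences of the energy shift for neutrino GW searches and Results I--III below are new.

Section~\ref{sec:prob} gives the oscillation probability.
Section~\ref{sec:obs} contains the general bound, the optimal test and the sensitivity to coherent signals.
Section~\ref{sec:sgwb} treats the SGWB, and we conclude in section~\ref{sec:conc}.
The derivations are given in the appendices.

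\section{Oscillation Probability at Fixed Detected Energy}
\label{sec:prob}

We use the transverse traceless metric $\dd s^2=\dd t^2-(\delta_{ij}+h_{ij})\dd x^i\dd x^j$ and work in geometric optics, to first order in $h_{ij}$.
Source and detector fall freely and are at rest in these coordinates, a distance $L$ apart.
The neutrinos are ultrarelativistic and propagate in vacuum.

Let $M^2$ be the mass-squared matrix of any number of states, $\rho$ the initial flavor density matrix, and $\Pi_b$ the measurement operator for flavor $b$.
The probability of detecting flavor $b$ is
\begin{equation}
P_b(\ell)=\mathrm{tr}\big[\Pi_b\,e^{-iM^2\ell/2}\rho\,e^{iM^2\ell/2}\big],\label{eq:P}
\end{equation}
where $\ell$ is the affine length of the null ray, normalized by $p^\mu=\dd x^\mu/\dd\ell$~\cite{phase}.
In flat spacetime $\ell=L/E$.
In general we write
\begin{equation}
\ell=\frac{L\,e^{\eps(t)}}{E},\qquad E_{\rm source}=E\,e^{z(t)},
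\end{equation}
where $E$ is the energy \emph{at the detector} and $t$ is the arrival time.
Both $E\ell$ and $z$ are gauge invariant.
Let $\hp(r)=n^in^jh_{ij}$ be the strain along the direction of flight $\vec n$, evaluated on the unperturbed ray at distance $r$ from the source.
Appendix~\ref{app:phase} gives
\begin{equation}
\eps=\frac1{2L}\int_0^L\big(\hp-r\,\partial_t\hp\big)\,\dd r,\qquad
z=\frac12\int_0^L\partial_t\hp\,\dd r.\label{eq:eps}
\end{equation}
The first term of $\eps$ is the change in path length used in reference~\cite{HKPT}.
The second appears because the neutrino energy along the path differs from the detected one.

Consider a plane wave of frequency $\omega=2\pi f$ whose direction makes an angle $\arccos\mu$ with $\vec n$.
At the detector $\hp=(1-\mu^2)\,\mathrm{Re}(He^{i\omega t})$, where $H=a_+\cos2\varphi+a_\times\sin2\varphi$ combines the two polarization amplitudes.
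With $\beta=\omega L(1-\mu)$ and $\mathcal S=(1-e^{-i\beta})/(i\beta)$ we find
\begin{equation}
\eps=\frac{1+\mu}{2}\,\mathrm{Re}\Big\{\big[(2-\mu)\mathcal S-1\big]He^{i\omega t}\Big\},\qquad
z=\frac{1+\mu}{2}\,\mathrm{Re}\Big\{\big[1-e^{-i\beta}\big]He^{i\omega t}\Big\}.\label{eq:plane}
\end{equation}
The expression for $\eps$ agrees with the perturbation of the optical area distance in equation~(87) of reference~\cite{Harte}.

For $\omega L\ll1$ we recover $\eps=\hp/2$, as in reference~\cite{HKPT}.
For $\beta\gg1$ the path-length term falls off as $1/\beta$, but the full response does not:
\begin{equation}
\eps\longrightarrow-\frac{1+\mu}{2}\,\mathrm{Re}\big(He^{i\omega t}\big).\label{eq:earth}
\end{equation}
Up to its sign, this is the Earth term of pulsar timing~\cite{PTA}.
The oscillations imprint a comb on the energy spectrum along the whole path, and the GW at the detector Doppler shifts this comb.

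\section{A Single Condition for the Observability of Gravitational Waves}
\label{sec:obs}

\paragraph{Data model}
An experiment records $N$ independent events at times $t_1,\dots,t_N$ during a run of length $T$.
We take these times as given.
Pulse timing and modulations of the total rate do not involve oscillations and are not considered.
Each event is described as follows.
\begin{enumerate}
\item The true log-energy $x=\ln E$ has density $g(x+z)$, where $g$ is the event spectrum in flat spacetime. This assumes an effective area that is a flavor-independent power law. We set $J=\int g'^2/g\,\dd x$. A broad spectrum has $J=\mathcal O(1)$, and a Gaussian line of relative width $w$ has $J=1/w^2$.
\item The reconstructed log-energy $y$ is Gaussian around $x$ with width $\sigma$.
\item The quantity $\ln\ell$ has an additional, unobserved Gaussian spread $v$ of width $s$. For a source of size $\Sigma_P$ and wave packets of width $\sigma_x$, the usual damping factors correspond to $s^2=(\Sigma_P/L)^2+(2E\sigma_x)^{-2}$. We use a constant $s$, and $s=0$ is allowed.
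\end{enumerate}
Writing $G_\sigma$ for a centered Gaussian of width $\sigma$, the distribution of one event is
\begin{equation}
Q(y,b\,|\,\eps,z)=\int\dd x\,\dd v\;g(x+z)\,G_s(v)\,G_\sigma(y-x)\,P_b\big(Le^{\eps+v-x}\big).\label{eq:Q}
\end{equation}
Binning, cuts, flavor misidentification and backgrounds can only weaken a test, so the upper bounds below cover them.

Let $\Delta m^2$ be the largest mass splitting, and let $\Phi$ be the root mean square of the phase $\Delta m^2\ell/2$ over the events in flat spacetime.
We define the \emph{effective resolution} $\Delta$ by
\begin{equation}
\Delta^2=\sigma^2+s^2+\Phi^{-2}.\label{eq:Delta}
\end{equation}

\paragraph{Result I (bound for every test)}
{\it Let $a=\sigma^{-2}$, $c=(s^2+\Phi^{-2})^{-1}$ and
\begin{equation}
F(\eps,z)=\frac{ac\,\eps^2+Jc\,(\eps+z)^2+aJ\,z^2}{a+c+J}\;\le\;\frac{\eps^2}{\Delta^2}+2J(\eps^2+z^2).\label{eq:F}
\end{equation}
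For any waveform, put $\eps_i=\eps(t_i)$, $z_i=z(t_i)$ and
\begin{equation}
Z^2=\sum_{i=1}^Ne^{2|\eps_i+z_i|}F(\eps_i,z_i).\label{eq:Z}
\end{equation}
A test that rejects flat spacetime with false-alarm probability $\alpha$ detects this waveform with probability at most $\alpha+Z/2$.}

\medskip
The proof is in appendix~\ref{app:bound}.
It holds for every $N$, and also when the waveform and all other parameters are known.
The case $\sigma=0$ is included as the limit $a\to\infty$.

Each term of $F$ compares two of the three available energy standards: the oscillation pattern, the detector and the source spectrum.
For a broad spectrum, $J\ll\Delta^{-2}$, only the first term matters, and a detection requires
\begin{equation}
\eps_{\rm rms}\gtrsim\frac{\Delta}{\sqrt N}.\label{eq:crit}
\end{equation}
This condition combines the limitations expressed by criteria (i)--(iv) of reference~\cite{HKPT}.
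Their criterion (v) is our assumption of free fall.
For a line source and a detector without any energy resolution, $a\to0$, one finds $F=(\eps+z)^2/(w^2+s^2+\Phi^{-2})$.
The line width then takes over the role of the resolution.

\paragraph{Result II (optimal test)}
{\it Let the spectrum be a power law, let $\sigma_t^2=\sigma^2+s^2>0$, and keep the $N$ events in a finite window of $y$. Their density $q(y)$ does not depend on the GW, and their flavor probabilities are $p_b(y-\eps)$, where $p_b(y)$ is the smeared flat-spacetime probability. Define
\begin{equation}
S_i=-\frac{p'_{b_i}(y_i)}{p_{b_i}(y_i)},\qquad
I=\int\dd y\;q(y)\sum_b\frac{p_b'(y)^2}{p_b(y)}.\label{eq:I}
\end{equation}
Then $I\le\Delta^{-2}$. For $N\to\infty$ with $\sqrt N\eps_i$ bounded and $\sum_i\eps_i^2$ fixed, the statistic $\sum_i\eps_iS_i$ gives the asymptotically most powerful test. Its significance in standard deviations is}
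\begin{equation}
Z_0=\Big(I\sum_i\eps_i^2\Big)^{1/2}.\label{eq:Z0}
\end{equation}

The proof is in appendix~\ref{app:test}.
At a constant event rate, the experiment is thus equivalent to a measurement of $\eps(t)$ in white noise of one-sided spectral density $2T/(NI)$.
If $L$ or a drift of $L$ is fitted to the same data, $\eps_i$ is replaced by its residual after that fit.

The same appendix evaluates $I$ for $\sigma_t\ll1$ and a narrow window that contains many oscillations.
For two maximally mixed flavors,
\begin{equation}
I=\Phi^2\Big(1-\sqrt{1-e^{-\Phi^2\sigma_t^2}}\Big).\label{eq:I2}
\end{equation}
Hence $I\Delta^2\to1$ as $\Phi\sigma_t\to0$, so the coefficient of $\eps^2/\Delta^2$ in equation~\eqref{eq:F} cannot be lowered.
Moreover $I\Delta^2\ge1/e$ whenever $\Phi\sigma_t\le1$.
For the measured three-flavor mixing, a $\nu_e$ source and a solar phase $\Delta m_{21}^2L/2E=1/\sigma_t$,
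\begin{equation}
I\ge0.12/\sigma_t^2.\label{eq:I3}
\end{equation}
In this case the test comes within a factor $2.9$ in strain of the bound $I\le\Delta^{-2}$.

\paragraph{Sensitivity to coherent signals}
We follow the normalization of reference~\cite{HKPT}, $\eps=(h/2)\cos\omega t$, and assume that the run covers many periods.
For perpendicular incidence, equation~\eqref{eq:earth} shows that the same amplitude also applies at $\omega L\gg1$.
Equation~\eqref{eq:Z0} gives $h_{\min}=Z_0\sqrt{8/(NI)}$.
Optimizing over $L/E$ with the measured mixing, we obtain
\begin{equation}
2.8\,\frac{Z_0\,\sigma_t}{\sqrt N}\;\le\;h_{\min}\;\le\;8.2\,\frac{Z_0\,\sigma_t}{\sqrt N}.\label{eq:hmin}
\end{equation}
For $\sigma_t=1\%$, $N=10^5$ and $Z_0=2$, a strain of $5.2\times10^{-4}$ is detectable, 25 times below the estimate~\eqref{eq:old}.
A strain below $1.7\times10^{-4}$ is not.
The gain comes from using the arrival times, and it remains far too small to reach known GW sources.

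\paragraph{Time-averaged analyses}
If the times are discarded and the mean of $\eps$ is absorbed into $L$, the term linear in $\eps$ cancels.
What remains acts like a change $\sigma_t^2\to\sigma_t^2+\eps_{\rm rms}^2$ of the resolution.
Even if $\sigma_t$ is known exactly, a significance $Z_0$ then requires, at leading order,
\begin{equation}
\eps_{\rm rms}\ge\sigma_t\,\big(2Z_0^2/N\big)^{1/4},\label{eq:avg}
\end{equation}
see appendix~\ref{app:test}.
This weak dependence on $N$ explains why the time-averaged analysis of reference~\cite{HKPT} finds a threshold close to the resolution itself.

\section{Limits on the Sensitivity to the Stochastic Background}
\label{sec:sgwb}

\subsection{Response to an Isotropic Background}

Consider a stationary, isotropic and unpolarized background with
\begin{equation}
\langle h_{ij}h_{ij}\rangle=2\int\dd\ln f\;h_c^2(f),\qquad
\Omega_{\rm GW}(f)=\frac{2\pi^2f^2h_c^2(f)}{3H_0^2},\qquad
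\Omega_{\rm tot}=\int\dd\ln f\;\Omega_{\rm GW}(f).
\end{equation}
Equation~\eqref{eq:plane} implies $\langle\eps^2\rangle=\int\dd\ln f\,h_c^2\,R(\omega L)$, where
\begin{equation}
R=\frac1{16}\int_{-1}^1\dd\mu\,(1+\mu)^2\,\big|(2-\mu)\mathcal S-1\big|^2,\qquad
R(0)=\frac1{15},\quad R(\infty)=\frac16,\quad R\le\frac{17}{30}.\label{eq:R}
\end{equation}
The inequality is proven in appendix~\ref{app:sgwb}.

The path-length term alone would give $R\simeq1/(3\omega^2L^2)$ at large $\omega L$.
The damping exponent of references~\cite{Dv,LMV,HKPT} has the same suppression.
The true rms response is larger than the path-length one by $\omega L/\sqrt2$, which is about $1300$ for the Vela pulsar at $10\,$nHz.
By equation~\eqref{eq:earth}, the responses of two distant sources also follow the Hellings--Downs correlation~\cite{PTA}.

\subsection{Statistical Analysis for a Finite Run}

The damping exponent used so far results from averaging the phase over realizations of the background.
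For red spectra it is dominated by the lowest frequency $f_{\min}$.
An experiment, however, sees only one realization.
Modes with $fT\ll1$ shift the phase of all its neutrinos by nearly the same amount, so they rescale $L$ without damping the oscillations.
Seeing such an offset would require an independent value of $L$ with a relative accuracy comparable to the strain.
For $fL\ll1$ the offset is a rescaling of coordinates, which affects every distance measurement alike.

Reference~\cite{HKPT} removes this offset for coherent signals but not for the background.
We remove it by leaving $L$ and the overall energy scale of the source spectrum free in the null hypothesis.

\paragraph{Result III (bound for every spectrum)}
{\it Let $\tau^2$ be the variance of the arrival times. Consider any test whose false-alarm probability is at most $\alpha$ for all values of $L$ and of the source energy scale. It detects the background with probability at most $\alpha+Z_B/2$, where, to leading order in the strain,}
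\begin{equation}
Z_B^2=N\Big(\frac{17}{30\,\Delta^2}+\frac{5J}{2}\Big)\int\dd\ln f\;h_c^2(f)\,\min\big\{1,(2\pi f\tau)^2\big\}.\label{eq:ZB}
\end{equation}

The proof is in appendix~\ref{app:sgwb} and does not assume a Gaussian background.
From now on we take $J\ll\Delta^{-2}$ and a constant event rate, so that $\tau^2=T^2/12$.
Since $(2\pi f)^2h_c^2=6H_0^2\Omega_{\rm GW}$, every spectrum obeys
\begin{equation}
Z_B\le0.533\,\frac{\sqrt N}{\Delta}\,H_0T\,\sqrt{\Omega_{\rm tot}}.\label{eq:Omega}
\end{equation}
No infrared cutoff appears.

This scaling can be attained.
Take a narrow-band Gaussian background at $f=1/T\gg1/L$.
By Result II, the normalized statistics for the sine and cosine templates each have variance $1+NIH_0^2T^2\Omega_{\rm tot}/(8\pi^2)$, compared with $1$ in flat spacetime.
For $I\sim\Delta^{-2}$, this background is therefore detected once the right-hand side of equation~\eqref{eq:Omega} is large.

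For a power law $h_c=A_*(f/f_{\rm yr})^{(3-\gamma)/2}$ with $3<\gamma<5$, the integral in equation~\eqref{eq:ZB} converges even for $f_{\min}=0$.
It equals
\begin{equation}
h_c^2(f_*)\Big(\frac1{\gamma-3}+\frac1{5-\gamma}\Big),\qquad f_*=\frac{\sqrt3}{\pi T}.
\end{equation}
The NANOGrav amplitude for $\gamma=13/3$ is $A_*=2.4\times10^{-15}$~\cite{NG}.
With $T=20\,$yr it gives $h_c(f_*)=2.6\times10^{-14}$ and
\begin{equation}
Z_B\le3.0\times10^{-14}\,\frac{\sqrt N}{\Delta}.\label{eq:NG}
\end{equation}

\subsection{Neutrinos from Galactic Pulsars}

We now insert the sources, energy ranges and event numbers considered in reference~\cite{HKPT}.
We grant a perfect detector and a pointlike, fully coherent source.
Then $\sigma=s=0$ and $\Delta=1/\Phi$.
For an $E^{-2}$ event spectrum with smooth edges, $\Phi$ is about $0.59$ times the phase at the lowest energy.

Table~\ref{tab} lists the bounds for two backgrounds.
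The first is the NANOGrav spectrum, extended to $f=0$.
The second has arbitrary shape and saturates the CMB limit on primordial GWs above $10^{-15}\,$Hz, which is $\Omega_{\rm tot}h_{100}^2<1.7\times10^{-6}$ with $h_{100}=H_0/(100\,\mathrm{km\,s^{-1}Mpc^{-1}})$~\cite{CCM}.

\begin{table}[ht]
\centering
\caption{Upper bounds on $Z_B$ at perfect energy resolution, from equations~\eqref{eq:NG} and~\eqref{eq:Omega}, for $T=20\,$yr and $\Delta m^2=2.5\times10^{-3}\,\mathrm{eV}^2$. The bounds scale as $\sqrt N$.}
\label{tab}
\medskip
\begin{tabular}{lcccccc}
\toprule
Source & $L$ & $E/\mathrm{PeV}$ & $N$ & $\Phi$ & NANOGrav & CMB limit\\
\midrule
Vela & $294\,$pc & $0.1$--$2$ & $10^4$ & $3.4\times10^8$ & $1.1\times10^{-3}$ & $0.05$\\
Crab & $1.9\,$kpc & $0.1$--$2$ & $10^4$ & $2.2\times10^9$ & $7\times10^{-3}$ & $0.32$\\
Cas A & $3.5\,$kpc & $0.1$--$2$ & $10^4$ & $4.1\times10^9$ & $1.3\times10^{-2}$ & $0.59$\\
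Toy source of~\cite{HKPT} & $50\,$lyr & $1$--$100$ & $2\times10^4$ & $1.7\times10^6$ & $8\times10^{-6}$ & $4\times10^{-4}$\\
\bottomrule
\end{tabular}
\end{table}

For the NANOGrav background, no test on any of these sources has a detection probability that exceeds its false-alarm probability by more than $0.007$.
Vela would have to supply about $10^{10}$ events before the bound reaches $Z_B=1$.
Moving a source of given luminosity farther away does not help, because $N\propto L^{-2}$ and $\Phi\propto L$.
Even the largest primordial background allowed by the CMB gives $Z_B<0.6$ at the assumed statistics.

For the toy source with its nominal resolution $\sigma=10^{-3}$, equation~\eqref{eq:Omega} gives $Z_B<2\times10^{-4}$ even for $\Omega_{\rm tot}=1$.
The sensitivity contours in figure~2 of reference~\cite{HKPT}, drawn for $f_{\min}=10^{-18}$--$10^{-15}\,$Hz, come from modes that are frozen during the run.
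They do not describe an observable damping.

\section{Conclusions}
\label{sec:conc}

We have determined how small a GW strain can be detected with neutrino oscillations.
At fixed detected energy, the oscillation phase contains the Earth term of pulsar timing, so the response persists on baselines much longer than the GW wavelength.
For broad spectra, no analysis of energies and flavors can detect a response much below $\Delta/\sqrt N$, where $\Delta^2=\sigma^2+s^2+\Phi^{-2}$.
A time-resolved test reaches this level up to a constant when the oscillations are resolved and have a large amplitude.

Both effects favor neutrinos compared with earlier estimates, but they do not make the SGWB accessible.
A finite run is sensitive only to the change of the strain during that run, and this change is at most of order $H_0T\sqrt{\Omega_{\rm tot}}$.
For the proposed galactic pulsars, the number of events and the accumulated phase are too small, whatever the energy resolution.
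Our bounds do not cover searches based on neutrino arrival times or total rates.
They also do not exclude hypothetical sources with a much larger $N\Phi^2$, for which equation~\eqref{eq:ZB} states the requirement.

\appendix

\section{Oscillation Phase in a Gravitational Wave Spacetime}
\label{app:phase}

We expand the solution of the Hamilton--Jacobi equation $g^{\mu\nu}\partial_\mu W\partial_\nu W=m^2$ as $W=W_0+m^2W_1+\dots$.
At zeroth order, $p_\mu=\partial_\mu W_0$ is tangent to null geodesics.
At first order, $2p^\mu\partial_\mu W_1=1$.
All mass eigenstates start with the same phase at the source, so $W_1=\ell/2$.
This gives equation~\eqref{eq:P}.

Observers at rest measure the energy $p^0$, and $\dd\ell=\dd t/p^0$.
The only nonzero Christoffel symbols with an upper time index are $\Gamma^0_{ij}=\frac12\partial_th_{ij}$.
The geodesic equation therefore gives $\dd\ln p^0/\dd t=-\frac12\partial_t\hp$, or
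\begin{equation}
p^0(r)=E\Big(1+\frac12\int_r^L\partial_t\hp\,\dd r'\Big).
\end{equation}
Setting $r=0$ yields $z$.
The null condition gives $\dd t=(1+\frac12\hp)\,\dd r$, since the bending of the ray changes its length only at second order.
Hence
\begin{equation}
E\ell=L+\frac12\int_0^L\hp\,\dd r-\frac12\int_0^L\dd r\int_r^L\partial_t\hp\,\dd r'.
\end{equation}
Exchanging the last two integrations gives equation~\eqref{eq:eps}.

For a plane wave, $\hp(r)=(1-\mu^2)\,\mathrm{Re}[He^{i\omega t}e^{-i\beta(1-r/L)}]$.
Its average along the path is obtained by replacing the last exponential with $\mathcal S$.
Moreover $\partial_t\hp=(1-\mu)^{-1}\dd\hp/\dd r$, so that
\begin{equation}
\int_0^L\partial_t\hp\,\dd r=\frac{\hp(L)-\hp(0)}{1-\mu},\qquad
\int_0^Lr\,\partial_t\hp\,\dd r=\frac{L\hp(L)-\int_0^L\hp\,\dd r}{1-\mu}.
\end{equation}
Equation~\eqref{eq:plane} follows.

\section{Bound on Arbitrary Tests}
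\label{app:bound}

\paragraph{Flavor information}
We first derive a special case of the quantum Fisher information bound~\cite{BC}.
Let $\bar m^2$ be the midpoint of the spectrum of $M^2$ and put $K=(M^2-\bar m^2)\ell/2$, so that $\|K\|=\Delta m^2\ell/4$.
With $\rho_\ell$ the evolved state, $\ell\partial_\ell P_b=2\,\mathrm{Im}\,\mathrm{tr}(\Pi_bK\rho_\ell)$.
The Cauchy--Schwarz inequality gives $|\mathrm{tr}(\Pi_bK\rho_\ell)|^2\le P_b\,\mathrm{tr}(\Pi_bK\rho_\ell K)$.
Summing over $b$,
\begin{equation}
\sum_b\frac{(\ell\partial_\ell P_b)^2}{P_b}\le4\,\mathrm{tr}(K^2\rho_\ell)\le\Big(\frac{\Delta m^2\ell}{2}\Big)^2.\label{eq:qfi}
\end{equation}

\paragraph{One event}
Put $Q_\theta=Q(\cdot\,|\,\theta\eps,\theta z)$ for $0\le\theta\le1$, and let $\mathcal I(\theta)$ be its Fisher information with respect to $\theta$.
Choose any real numbers $\delta$ and $\eta$.
In the integral~\eqref{eq:Q} for $Q_{\theta+u}$, substitute $x\to x+u\delta$ and $v\to v-u\eta$.
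The integrand becomes
\begin{equation}
g\big(x+\theta z+u(\delta+z)\big)\;G_s(v-u\eta)\;G_\sigma(y-x-u\delta)\;P_b\big(Le^{\theta\eps+v-x}e^{u(\eps-\delta-\eta)}\big).
\end{equation}
This is a normalized joint distribution of $(x,v,y,b)$ with marginal $Q_{\theta+u}$.
Its logarithmic derivative at $u=0$ is a sum of four terms, one from each factor.
Each term has zero mean given the preceding variables, so the four are uncorrelated.

Taking a marginal cannot increase the Fisher information.
The mean of $(\Delta m^2\ell/2)^2$ at $u=0$ is $\Phi^2e^{2\theta(\eps+z)}$.
With equation~\eqref{eq:qfi} we obtain
\begin{equation}
\mathcal I(\theta)\le e^{2|\eps+z|}\Big[J(\delta+z)^2+\frac{\eta^2}{s^2}+\frac{\delta^2}{\sigma^2}+\Phi^2(\eps-\delta-\eta)^2\Big].\label{eq:shift}
\end{equation}
If $s=0$ or $\sigma=0$, the corresponding shift is set to zero.

Minimizing over $\eta$ turns the bracket into $J(\delta+z)^2+a\delta^2+c(\eps-\delta)^2$.
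Its minimum over $\delta$ is $F(\eps,z)$.
The particular choice $\delta=\eps c/(a+c)$ makes the last two terms equal to $\eps^2/\Delta^2$ and has $|\delta|\le|\eps|$.
This proves the inequality in equation~\eqref{eq:F}.

\paragraph{All events}
Since $\sqrt{Q_1}-\sqrt{Q_0}=\int_0^1\partial_\theta\sqrt{Q_\theta}\,\dd\theta$, the Cauchy--Schwarz inequality gives
\begin{equation}
d^2:=\sum_b\int\dd y\,\big(\sqrt{Q_1}-\sqrt{Q_0}\big)^2\le\frac14\int_0^1\mathcal I(\theta)\,\dd\theta\le\frac14e^{2|\eps+z|}F(\eps,z).
\end{equation}
The overlap $\sum_b\int\sqrt{Q_0Q_1}\,\dd y$ equals $1-d^2/2$, and overlaps multiply for independent events.
The overlap of the full data distributions is therefore $B=\prod_i(1-d_i^2/2)\ge1-Z^2/8$.
Their total variation distance is at most $\sqrt{1-B^2}\le\sqrt{2(1-B)}\le Z/2$.
This distance bounds the difference between the detection and false-alarm probabilities of any test, which proves Result I.

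\section{The Time-Resolved Likelihood Ratio Test}
\label{app:test}

\paragraph{Proof of Result II}
For $g\propto e^{-\kappa x}$, completing the square gives
\begin{equation}
g(x+z)\,G_\sigma(y-x)\propto e^{-\kappa z}\,e^{-\kappa y}\,G_\sigma(x-y+\kappa\sigma^2).
\end{equation}
The factor $e^{-\kappa z}$ cancels when we normalize to the window.
Thus $q(y)\propto e^{-\kappa y}$, and the flavor probability is $p_b(y-\eps)$ with
\begin{equation}
p_b(y)=\int\dd u\;G_{\sigma_t}(u)\,P_b\big(Le^{u-y+\kappa\sigma^2}\big).\label{eq:pb}
\end{equation}
Shifting $u$ as in appendix~\ref{app:bound} gives $I\le\eta^2/\sigma_t^2+\Phi^2(1-\eta)^2$ for every $\eta$.
The minimum over $\eta$ is $\Delta^{-2}$.

Discard any flavor with $P_b\equiv0$.
The remaining $p_b$ are smooth and strictly positive on the closed window.
Hence, uniformly,
\begin{equation}
\ln\frac{p_{b_i}(y_i-\eps_i)}{p_{b_i}(y_i)}=\eps_iS_i+\frac{\eps_i^2}{2}\Big(\frac{p''_{b_i}}{p_{b_i}}-S_i^2\Big)+\mathcal O(|\eps_i|^3).
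\end{equation}
Because $\sum_bp_b=1$, both $S_i$ and $p''_{b_i}/p_{b_i}$ have zero mean in flat spacetime, and $S_i$ has variance $I$.
By the law of large numbers, the logarithm of the likelihood ratio is $\sum_i\eps_iS_i-Z_0^2/2$, up to terms that vanish in probability.

With the signal present, $S_i$ has mean $\eps_iI+\mathcal O(\eps_i^2)$ and variance $I+\mathcal O(\eps_i)$.
The $S_i$ are bounded and independent, so the central limit theorem applies under both hypotheses.
The statistic $\sum_i\eps_iS_i/Z_0$ becomes Gaussian with unit variance, with mean $0$ in flat spacetime and mean $Z_0$ with the signal.
Optimality follows from the Neyman--Pearson lemma.

\paragraph{Values of $I$}
For $\sigma_t\to0$ at fixed $\Phi\sigma_t$, the phase can be linearized in $u$ in equation~\eqref{eq:pb}.
Two maximally mixed flavors then have $p_\pm=\frac12(1\pm V\cos\phi)$, with $V=e^{-\Phi^2\sigma_t^2/2}$ and $|\dd\phi/\dd y|=\Phi$.
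Averaging over the oscillations in the window,
\begin{equation}
I=\Phi^2\int_0^{2\pi}\frac{\dd\phi}{2\pi}\,\frac{V^2\sin^2\phi}{1-V^2\cos^2\phi}=\Phi^2\big(1-\sqrt{1-V^2}\big).
\end{equation}
With $\xi=\Phi^2\sigma_t^2$ this gives $I\Delta^2\ge(1+\xi)e^{-\xi}/2$, which is at least $1/e$ for $\xi\le1$.

For three flavors with solar phase $1/\sigma_t$, the atmospheric terms are completely damped.
The survival probability is $p_e=\mathrm{const}+Ce^{-1/2}\cos\phi$, where $C=\frac12\cos^4\theta_{13}\sin^22\theta_{12}=0.407$ for $\sin^2\theta_{12}=0.307$ and $\sin^2\theta_{13}=0.022$.
We distinguish only $\nu_e$ from the other flavors and use $p_e(1-p_e)\le1/4$.
This gives $I\ge2C^2/(e\sigma_t^2)>0.12/\sigma_t^2$.

\paragraph{Discarding the arrival times}
For a signal of zero mean, the time-averaged probability is $p_b+\frac12\eps_{\rm rms}^2p_b''$ at leading order.
Widening the Gaussian in equation~\eqref{eq:pb} has the same effect.
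The significance is given by $Z_0^2=\frac N4\eps_{\rm rms}^4\int\dd y\,q\sum_bp_b''^2/p_b$.
Moving both derivatives onto the Gaussian and applying the Cauchy--Schwarz inequality gives
\begin{equation}
\sum_b\frac{p_b''^2}{p_b}\le\int\dd u\,\frac{G_{\sigma_t}''(u)^2}{G_{\sigma_t}(u)}=\frac2{\sigma_t^4}.
\end{equation}
Equation~\eqref{eq:avg} follows.

\section{Bound for the Stochastic Background}
\label{app:sgwb}

\paragraph{Response functions}
Each polarization has mean square amplitude $h_c^2/2$ per unit $\ln f$.
Squaring equation~\eqref{eq:plane} and averaging with $\dd\mu/2$ gives the integral in equation~\eqref{eq:R}.
The two limits follow from $\mathcal S\to1$ and $\mathcal S\to0$.

To bound $R$, put $k=2-\mu\ge1$ and write $|k\mathcal S-1|^2=k^2|\mathcal S|^2-2k\,\mathrm{Re}\,\mathcal S+1$, where $\mathrm{Re}\,\mathcal S=\sin\beta/\beta\ge-1/4$.
If $\mathrm{Re}\,\mathcal S\ge0$, this is at most $k^2+1$, because $|\mathcal S|\le1$.
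Otherwise $\beta>\pi$ and $|\mathcal S|\le2/\pi$, so it is at most $4k^2/\pi^2+k/2+1\le k^2+1$.
Therefore
\begin{equation}
R\le\frac1{16}\int_{-1}^1\dd\mu\,(1+\mu)^2\big[(2-\mu)^2+1\big]=\frac1{16}\Big(\frac{32}5+\frac83\Big)=\frac{17}{30}.
\end{equation}
The corresponding response of the redshift is $R_z=\frac1{16}\int_{-1}^1\dd\mu\,(1+\mu)^2|1-e^{-i\beta}|^2\le2/3$.

\paragraph{Proof of Result III}
Fix a realization, and let $\bar\eps$ and $\bar z$ be the means of $\eps_i$ and $z_i$ over the events.
Flat spacetime with baseline $Le^{\bar\eps}$ and spectrum $g(x+\bar z)$ belongs to the null hypothesis.
We apply Result I to this null model, with deviations $\eps_i-\bar\eps$ and $z_i-\bar z$.
Averaging over realizations bounds the detection probability by $\alpha+\langle Z\rangle/2\le\alpha+\langle Z^2\rangle^{1/2}/2$.
At leading order in the strain, the exponential in equation~\eqref{eq:Z} and the change of $\Phi$ can be dropped.

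By stationarity,
\begin{equation}
\Big\langle\frac1N\sum_i(\eps_i-\bar\eps)^2\Big\rangle=\int\dd\ln f\;h_c^2\,R\,D(f),\qquad
D(f)=1-\Big|\frac1N\sum_ie^{i\omega t_i}\Big|^2,
\end{equation}
and the same holds for $z$ with $R_z$ in place of $R$.
Clearly $D\le1$.
In addition,
\begin{equation}
D=\frac1{N^2}\sum_{i,j}\big[1-\cos\omega(t_i-t_j)\big]\le\frac{\omega^2}{2N^2}\sum_{i,j}(t_i-t_j)^2=\omega^2\tau^2.
\end{equation}
We insert these estimates into the right-hand side of equation~\eqref{eq:F} and use $2(R+R_z)\le37/15<5/2$.
This gives $\langle Z^2\rangle\le Z_B^2$, which proves Result III.

\end{document}
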